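\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assump}{Assumption}
\newcommand{\opt}{\mathrm{OPT}}

\title{A simple polynomial time index algorithm for optimal stopping with fixed accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Goldberg proved that a path-dependent optimal stopping problem with an efficient conditional simulator can be solved to any fixed accuracy $\epsilon$ in polynomial time, provided that the rewards are bounded or satisfy a moment condition. Their proof expands the optimal value in a series and follows the error through the levels of a nested simulation.

We give a short proof that uses neither step. Each history receives a random index on a grid of $O(1/\epsilon)$ levels, and the policy stops at the first positive index. One variance bound and one application of optional stopping show that this policy is $\epsilon$-optimal. It runs in polynomial time because each recursive call can ignore one more level of the grid than its caller. We recover the guarantees of Chen and Goldberg for both values and policies, with smaller running times. For bounded rewards, their factor $\exp(O(\epsilon^{-2}))$ becomes $(3/\epsilon)^{15/\epsilon}$.
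\end{abstract}

\section{Introduction}

\subsection{Overview of problem}
In discrete-time optimal stopping (OS), one watches a $D$-dimensional random process for at most $T$ periods and chooses when to collect a reward that depends on the path so far. Without Markovian or other structure, dynamic programming must consider every history, and its simulation-based version nests $T$ conditional expectations. Both can take time exponential in $T$.

\citet{CG}, in work first circulated in 2018, showed that exponential time is unnecessary once the accuracy $\epsilon$ is fixed. For rewards in $[0,1]$, they estimate the optimal value in time $\exp(100\epsilon^{-2})T^{8/\epsilon}$ and implement an $\epsilon$-optimal policy in time $\exp(250\epsilon^{-2})T^{12/\epsilon}$ per period. (Here we omit the factors for the cost of a simulation and for the confidence level.) Truncation then gives relative guarantees for unbounded rewards. These statements, Theorems 3--6 in the arXiv version of their paper, make up the result that we reprove.

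Their argument first writes the optimal value as a series of iterated regrets and proves a pathwise rate of convergence. It then builds a recursive estimator for each term. An error at one level is amplified at the next, so every level needs its own tolerance, confidence and sample size. The proof combines these with median amplification and solves the resulting recursion for the running time.

\subsection{Main contributions}
\subsubsection{A short proof of polynomial time approximability}
Theorems~\ref{thm:bounded} and~\ref{thm:unbounded} below imply all four statements, under the same assumptions and in the same computational model. We use one recursive procedure with one sample size. The value is estimated by running the policy and averaging its rewards, so it needs no separate construction. The outside tools are the optional stopping theorem and the inequalities of Cauchy--Schwarz and Hoeffding.

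\subsubsection{An analysis without error propagation}
We never compare the simulated index with an exact one. The simulated indices, noise included, form an adapted process, and the martingale that certifies the policy is built from that process. The samples drawn at time $t$ are exact copies of the quantity whose conditional mean the proof needs. We therefore have to control only the outermost sample averages, and we require no accuracy of the inner ones.

\subsection{Limitations of our methodology and additional literature review}
\subsubsection{Scope of the result}
The running time is still exponential in $1/\epsilon$, and the algorithm is not meant for practical use. It needs simulation conditional on a history. For unbounded rewards its truncation level depends on the first two moments of the maximum reward, as does that of \citet{CG}. We do not repeat their verification of the assumptions for the Bermudan max call.

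\subsubsection{Additional literature review}
The exact form of our index is classical. \citet{BEK} represent a process through conditional expectations of the running supremum of another, and \citet{BF} explain the links with American options and Gittins indices. The closest formulation is the max-plus decomposition of \citet[Theorems 2.7 and 3.1]{EKM}. Our proof of Theorem~\ref{thm:index} is an approximate version of their verification argument, although it invokes none of their results. Bounding a stopping value by a martingale is the duality method of \citet{DK}, \citet{Rogers} and \citet{HK}.

The algorithm also has precedents. Backward induction on a sampled tree appears in \citet{BG} and \citet{KMN}. \citet{VWB} compute Gittins indices in decreasing order, using the fact that large indices do not depend on small ones. Evaluating only the needed part of a huge recursive computation is familiar from local algorithms \citep{NO} and from on-the-fly gradient methods \citep{CCG,ZJ}. Our contribution is to define the index directly from samples, to analyze it without reference to the exact index, and to bound the depth of the simulation by the size of the grid. We have not found this argument in earlier work.

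Two later papers are particularly close to \citet{CG}. \citet{BBB} use the series to approximate Gittins indices. \citet{AAIKS} obtain relative guarantees without a moment assumption, using probability and value oracles that are stronger than a simulator. They improve a dual martingale by repeated multiplicative updates. Like Chen and Goldberg, they then approximate the exact iterates recursively, and their cost at depth $j$ contains a factor $2^{O(j^2)}$.

\subsection{Organization}
Section~\ref{sec:model} gives the model. Section~\ref{sec:theory} defines the index and proves that it yields a good policy. Section~\ref{sec:alg} computes the index and proves the main theorems, and Section~\ref{sec:conc} concludes. For completeness, the appendix gives a brief proof of the Chen--Goldberg expansion, which is used nowhere else in the paper.

\section{Problem Formulation}\label{sec:model}

\subsection{Formulation of problem and notation}
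Let $Y=(Y_1,\dots,Y_T)$ be an arbitrary process with values in $\mathbb R^D$. Write $Y_{[t]}=(Y_1,\dots,Y_t)$ and $\mathcal F_t=\sigma(Y_{[t]})$, and call a point of $\mathbb R^{D\times t}$ a \emph{history of length $t$}. Stopping at time $t$ pays $Z_t=g_t(Y_{[t]})\ge0$, where $g_t$ is measurable and $Z_t$ is integrable. Put
\[
\opt=\sup_\sigma E[Z_\sigma],\qquad M=\max_{1\le t\le T}Z_t,
\]
where $\sigma$ ranges over the $(\mathcal F_t)$-stopping times with values in $\{1,\dots,T\}$. A \emph{randomized} stopping time may also use random numbers independent of $Y$. Conditioning on those numbers shows that its expected reward is at most $\opt$. We write $a\vee b=\max(a,b)$, and the maximum over an empty set is $0$.

\subsection{Assumptions}
The rewards will satisfy one of the first two assumptions below. The third is in force throughout.

\begin{assump}\label{as:bounded}
$0\le g_t\le1$ for every $t$.
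\end{assump}

\begin{assump}\label{as:moment}
$\mu=E[M]$ is positive and $\gamma_0=E[M^2]/\mu^2$ is finite.
\end{assump}

\begin{assump}\label{as:sim}
Given a history $y$ of length $t\in\{0,\dots,T\}$, a simulator returns in time $C$ an independent sample of $Y$ conditional on $Y_{[t]}=y$. Evaluating $g_t$ at a history takes time $G$.
\end{assump}

Any other uniform bound reduces to Assumption~\ref{as:bounded} by scaling. An almost sure bound suffices, since each history that we simulate is distributed as a prefix of $Y$. As in \citet{CG}, we compute with real numbers: arithmetic operations, maxima and comparisons cost one unit each, and memory access is free. For fixed $\epsilon$ and bounded $\gamma_0$, our running times are polynomial in $T$ and $D$ whenever $C$ and $G$ are.

\section{Theory}\label{sec:theory}
Assumption~\ref{as:bounded} holds in this section.

\subsection{A sampled index}
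\subsubsection{Simple intuition}
Suppose that an adapted process $I_t\ge0$ satisfies
\[
Z_t\le E\Big[\max_{s\ge t}I_s\,\Big|\,\mathcal F_t\Big],\qquad\text{with equality if $I_t>0$ or $t=T$.}
\]
Then no policy earns more than $E[\max_s I_s]$, and stopping at the first positive index earns exactly this amount. To construct such a process one works backward in time, solving
\[
E\Big[a\vee\max_{s>t}I_s\,\Big|\,\mathcal F_t\Big]=Z_t
\]
for $a\ge0$ and taking $I_t=0$ when there is no solution. We do the same with $a$ restricted to a grid and with a sample average in place of the expectation.

\subsubsection{Definition of the index}
Fix an integer $m\ge2$ and set
\[
h=1/m,\qquad N=m^3T.
\]
The \emph{index} $I(y)$ of a history $y$ of length $t\ge1$ is a random number, defined by backward induction on $t$ as follows.
\begin{enumerate}
\item Draw $N$ independent trajectories $Y^1,\dots,Y^N$ conditional on $Y_{[t]}=y$.
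\item Let $W_i=\max_{t<s\le T}I(Y^i_{[s]})$, generating each of these indices with fresh randomness.
\item Let $I(y)$ be the largest positive multiple $a$ of $h$ such that
\begin{equation}\label{eq:test}
\hat f(a):=\frac1N\sum_{i=1}^N(a\vee W_i)\le g_t(y),
\end{equation}
and let $I(y)=0$ if there is none.
\end{enumerate}
When $t=T$, all $W_i$ are $0$ and there is no recursion. Since $\hat f(a)\ge a$, every index lies in the grid $\{0,h,\dots,1\}$. Carried out literally, the definition takes exponential time. Section~\ref{sec:alg} obtains exactly the same number in polynomial time.

Along the observed trajectory, let $I_t=I(Y_{[t]})$ and let $\hat f_t$ be the corresponding function in \eqref{eq:test}. Let $\omega_t$ denote all the random numbers used to generate them, so that $Y,\omega_1,\dots,\omega_T$ are independent. Our policy is
\[
\tau=\min\{t: I_t>0\text{ or }t=T\}.
\]
It is a stopping time of the filtration $\mathcal H_t=\sigma(Y_{[t]},\omega_1,\dots,\omega_t)$.

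\subsection{Approximation guarantee for the index policy}

\begin{theorem}\label{thm:index}
$\opt-2h\le E[Z_\tau]\le\opt$.
\end{theorem}

The proof needs one estimate. For $a$ in the grid, define
\[
f_t(a)=E\Big[a\vee\max_{s>t}I_s\,\Big|\,\mathcal H_t\Big],\qquad
\Delta=\max_{t,a}\big|\hat f_t(a)-f_t(a)\big|.
\]
Note that $f_t$ is defined in terms of the sampled indices themselves.

\begin{lemma}\label{lem:var}
$E[\Delta]\le h/2$.
\end{lemma}

\begin{proof}
Given $\mathcal H_t$, the variable $\max_{s>t}I_s$ arises by continuing $Y_{[t]}$ according to its conditional law and indexing each later prefix with fresh randomness. Given $Y_{[t]}$, the variables $W_1,\dots,W_N$ that define $\hat f_t$ are independent repetitions of this same experiment. Thus, given $Y_{[t]}$, $\hat f_t(a)$ is an average of $N$ independent $[0,1]$-valued variables with mean $f_t(a)$, and its variance is at most $1/(4N)$. For $a=1$ both functions equal $1$. Summing over the other $mT$ pairs $(t,a)$ gives
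\[
(E[\Delta])^2\le E[\Delta^2]\le\frac{mT}{4N}=\frac{h^2}{4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
The upper bound holds for every randomized stopping time. For the lower bound, consider the martingale $Q_t=E[\max_{1\le s\le T}I_s\mid\mathcal H_t]$. As $I_t$ is $\mathcal H_t$-measurable,
\[
f_t(I_t)=E\Big[\max_{s\ge t}I_s\,\Big|\,\mathcal H_t\Big]\le Q_t.
\]
Equality holds on $\{\tau=t\}$, where all earlier indices are $0$.

The level $I_t+h$ fails the test \eqref{eq:test}, and $\hat f_t$ is $1$-Lipschitz. Hence, for every $t$,
\begin{equation}\label{eq:upper}
Z_t<\hat f_t(I_t+h)\le\hat f_t(I_t)+h\le Q_t+\Delta+h.
\end{equation}
At time $\tau$, the level $I_\tau$ satisfies \eqref{eq:test}. This is true by definition if $I_\tau>0$, and otherwise $\tau=T$ and $\hat f_T(0)=0$. Hence
\begin{equation}\label{eq:lower}
Z_\tau\ge\hat f_\tau(I_\tau)\ge Q_\tau-\Delta.
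\end{equation}
Any $(\mathcal F_t)$-stopping time $\sigma$ is also an $(\mathcal H_t)$-stopping time, so $E[Q_\sigma]=E[Q_\tau]$ by optional stopping. Now \eqref{eq:upper}, \eqref{eq:lower} and Lemma~\ref{lem:var} give
\[
E[Z_\sigma]-E[Z_\tau]\le h+2E[\Delta]\le2h.\qedhere
\]
\end{proof}

\section{Polynomial-time Algorithms and their analysis}\label{sec:alg}

\subsection{Description of algorithms}
The test \eqref{eq:test} at level $a$ does not distinguish between later indices that are at most $a$. So to find $b\vee I(y)$ for a grid point $b$, we need the later indices only after they have been raised to the floor $b+h$. This leads to the following procedure.

\medskip
\hrule\smallskip
\noindent Procedure $\mathrm{Index}(y,b)$, for a history $y$ of length $t$ and a floor $b\in\{0,h,\dots,1\}$:
\smallskip\hrule
\begin{enumerate}
\item If $b=1$, return $1$.
\item Draw $N$ independent trajectories $Y^1,\dots,Y^N$ conditional on $Y_{[t]}=y$.
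\item For each $i$, set $W'_i=\max_{t<s\le T}\mathrm{Index}(Y^i_{[s]},\,b+h)$.
\item Return the largest $a\in\{b+h,\dots,1\}$ with $\frac1N\sum_i(a\vee W'_i)\le g_t(y)$, or $b$ if there is none.
\end{enumerate}
\hrule
\medskip

Given an accuracy $\epsilon$ and a failure probability $\delta$, both algorithms take $m=\lceil2/\epsilon\rceil$.

\smallskip
\noindent\textbf{Stopping policy.} In period $t$, stop if $\mathrm{Index}(Y_{[t]},0)>0$ or $t=T$.

\smallskip
\noindent\textbf{Value approximation.} Run the policy on $n=\lceil\frac12m^2\log(2/\delta)\rceil$ independent trajectories, with fresh randomness each time. Return the average reward plus $h$.

\subsection{Algorithmic analysis and complexity guarantees}
All our bounds are stated in terms of
\[
R(\epsilon)=(3/\epsilon)^{15/\epsilon}\,T^{7/\epsilon}.
\]

\begin{theorem}[Bounded rewards]\label{thm:bounded}
Let Assumptions~\ref{as:bounded} and~\ref{as:sim} hold, and let $\epsilon,\delta\in(0,1)$.
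\begin{enumerate}
\item[(a)] The policy is a randomized stopping time $\tau$ with $E[Z_\tau]\ge\opt-\epsilon$. Its running time, summed over all periods, is at most $(C+G+1)R(\epsilon)$.
\item[(b)] The value approximation returns $X$ with $P(|X-\opt|\le\epsilon)\ge1-\delta$, in time at most $(C+G+1)(1+\log\delta^{-1})R(\epsilon)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Unbounded rewards]\label{thm:unbounded}
Let Assumptions~\ref{as:moment} and~\ref{as:sim} hold, let $\epsilon,\delta\in(0,1)$, and put
\[
U=4\gamma_0^2\mu/\epsilon,\qquad\eta=\epsilon^2/(64\gamma_0^3).
\]
Apply the two algorithms with accuracy $\eta$ to the rewards $\min(Z_t,U)/U$, and multiply the estimated value by $U$.
\begin{enumerate}
\item[(a)] The policy satisfies $E[Z_\tau]\ge(1-\epsilon)\opt$, and its total running time is at most $(C+G+4)R(\eta)$.
\item[(b)] The estimate $X$ satisfies $P(|X-\opt|\le\epsilon\,\opt)\ge1-\delta$, and it takes time at most $(C+G+4)(1+\log\delta^{-1})R(\eta)$.
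\end{enumerate}
\end{theorem}

\subsubsection{Comparison with earlier bounds}
Since $\log x\le x/e$, we have
\[
R(\epsilon)\le\exp(17\epsilon^{-2})\,T^{7/\epsilon},\qquad
R(\eta)\le\exp(7\cdot10^4\gamma_0^6\epsilon^{-4})\,T^{448\gamma_0^3\epsilon^{-2}}.
\]
The corresponding factors for the value in \citet[Theorems 3 and 5]{CG} are
\[
\exp(100\epsilon^{-2})\,T^{8/\epsilon}\qquad\text{and}\qquad
\exp(6.1\cdot10^8\gamma_0^8\epsilon^{-6})\,T^{2\cdot10^4\gamma_0^4\epsilon^{-3}},
\]
and those for one period of the policy (their Theorems 4 and 6) are larger still. Our remaining factors are no larger than theirs, and $\gamma_0\ge1$. Thus Theorems~\ref{thm:bounded} and~\ref{thm:unbounded} imply all four results, including their explicit constants.

\subsection{Proofs of the algorithmic results}
\subsubsection{Computing the index}

\begin{lemma}\label{lem:lazy}
Let Assumption~\ref{as:bounded} hold. When run on the simulations that define $I(y)$, the call $\mathrm{Index}(y,b)$ returns $b\vee I(y)$. It takes time at most
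\[
K:=10(C+G+1)\,m\,(NT)^m=10(C+G+1)\,m^{3m+1}T^{2m}.
\]
\end{lemma}

\begin{proof}
We use downward induction on $b$. The case $b=1$ holds because $I(y)\le1$. For $b<1$, the induction hypothesis gives $a\vee W_i'=a\vee W_i$ for all $a\ge b+h$. Step 4 therefore applies exactly the test \eqref{eq:test} to the levels above $b$. It returns $I(y)$ if $I(y)>b$, and $b$ otherwise.

Each call makes fewer than $NT$ further calls, whose floors are higher by $h$. So at most $\sum_{j=0}^{m-1}(NT)^j\le2(NT)^{m-1}$ calls get past Step 1. Each of these uses $N$ simulations and one reward evaluation. It also uses at most $2NT+3mN\le5mNT$ unit operations, counting Step 1 of the calls that it makes. Its cost is thus at most $5(C+G+1)mNT$, and the bound follows.
\end{proof}

\subsubsection{Bounded rewards}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Lemma~\ref{lem:lazy}, the policy is the stopping time $\tau$ of Theorem~\ref{thm:index}, so it loses at most $2h\le\epsilon$. The same theorem shows that $E[Z_\tau]+h$ is within $h$ of $\opt$. By the inequality of \citet{Hoeffding}, an average of $n$ independent $[0,1]$-valued variables differs from its mean by more than $h$ with probability at most $2e^{-2nh^2}\le\delta$. Hence $|X-\opt|\le2h\le\epsilon$ with probability at least $1-\delta$.

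One run of the policy makes at most $T$ calls of cost $K$. Including the time to draw a trajectory and record its reward, it costs at most $2TK$. The value approximation makes $n\le m^2(1+\log\delta^{-1})$ runs. Since $3\le m\le3/\epsilon$, both time bounds follow from
\[
\frac{2TKm^2}{C+G+1}=20\,m^{3m+3}T^{2m+1}\le m^{5m}T^{2m+1}\le R(\epsilon).\qedhere
\]
\end{proof}

\subsubsection{Unbounded rewards}
The reduction is that of \citet{CG}, with a sharper bound on the loss from truncation.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Let $p=P(M\ge\mu/2)$. By Cauchy--Schwarz,
\[
\mu/2\le E[M\mathbf 1\{M\ge\mu/2\}]\le\mu\sqrt{\gamma_0p},
\]
so $p\ge1/(4\gamma_0)$. Stopping at the first reward of at least $\mu/2$, or at $T$ if there is none, shows that $\opt\ge p\mu/2\ge\mu/(8\gamma_0)$.

Because $(x-U)^+\le x^2/(4U)$, truncation at $U$ lowers the optimal value by at most
\[
E[(M-U)^+]\le\frac{\gamma_0\mu^2}{4U}=\frac{\epsilon\mu}{16\gamma_0}\le\frac\epsilon2\,\opt.
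\]
In the original units, Theorem~\ref{thm:bounded} solves the truncated problem with error at most $U\eta=\epsilon\mu/(16\gamma_0)\le\frac\epsilon2\opt$. Adding the two errors proves both accuracy claims, where for (a) we also use $Z_\tau\ge\min(Z_\tau,U)$. A reward evaluation now costs $G+2$, and one more unit in the prefactor covers computing $U$ and $\eta$ and rescaling the output.
\end{proof}

\section{Conclusion}\label{sec:conc}
Polynomial time approximability of OS follows from two properties of a sampled index. Its maximum generates a martingale that certifies the policy, and its value above a given floor depends only on later indices above the next floor. Two questions remain.

\smallskip
\noindent\textbf{Faster algorithms.} The procedure visits every later period of every simulated trajectory. Could it visit few enough periods to make the exponent of $T$ independent of $\epsilon$?

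\smallskip
\noindent\textbf{Lower bounds.} We do not know whether a number of simulator calls polynomial in both $T$ and $1/\epsilon$ can suffice for bounded rewards.

\appendix
\section{The Chen--Goldberg expansion}
Theorems 1 and 2 of \citet{CG} give a series for $\opt$ and its rate of convergence. Both follow from the single inequality below. The telescoping step is theirs. Keeping the random bound $M$ in that step removes the need for a separate limit argument.

Let $Z^1_t=Z_t$ and $Z^{k+1}_t=Z^k_t-E[\max_sZ^k_s\mid\mathcal F_t]$, and put $\xi_k=\sum_{i=1}^k\max_sZ^i_s$.

\begin{proposition}
For nonnegative integrable rewards, every $k\ge1$ and every $u>0$,
\[
0\le E[\xi_k]-\opt\le u/k+E[M\mathbf 1\{M>u\}].
\]
Taking $u=\sqrt k$ gives $\opt=\sum_{k\ge1}E[\max_sZ^k_s]$. If $M\le1$, taking $u=1$ bounds the error after $k$ terms by $1/k$.
\end{proposition}

\begin{proof}
For $k\ge1$ the definition gives $Z_t-E[\xi_k\mid\mathcal F_t]=Z^{k+1}_t\le0$. So every stopping time $\sigma$ satisfies
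\begin{equation}\label{eq:gap}
E[\xi_k]-E[Z_\sigma]=-E[Z^{k+1}_\sigma]\ge0,
\end{equation}
which proves the first inequality. Nonpositivity also implies $Z^{k+2}_t\ge Z^{k+1}_t$ and, at $t=T$, that $\xi_{k+1}\ge Z_T\ge0$. Thus $d_k=-\max_sZ^{k+1}_s$ is nonincreasing in $k$, and
\[
kd_k\le d_1+\dots+d_k=\xi_1-\xi_{k+1}\le M.
\]
Let $\sigma$ be the first $t$ with $Z^{k+1}_t\ge-u/k$, or $T$ if there is none. If there is none, then $M\ge kd_k>u$, and $-Z^{k+1}_T\le-Z^2_T\le M$. In either case $-Z^{k+1}_\sigma\le u/k+M\mathbf 1\{M>u\}$, and \eqref{eq:gap} gives the second inequality.
\end{proof}

\end{document}
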